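\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\newcommand\Z{\mathbf Z}
\newcommand\Fq{\mathbf F_q}
\newcommand\Pone{\mathbf P^1}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\U{U_q(\widehat{\mathfrak{sl}}_2)}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\trivlist
  \item[\hskip\labelsep{\itshape #1.}]\upshape}{\nobreak\hfill$\square$\endtrivlist}
\newenvironment{remark}{\refstepcounter{theorem}\trivlist
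  \item[\hskip\labelsep{\itshape Remark~\thetheorem.}]\upshape}{\endtrivlist}

\begin{document}
\title{A short proof of Kapranov's theorem on the Hall algebra of the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kapranov identifies a subalgebra of the Hall algebra of the projective line over a
finite field with a positive part of $\U$. We prove it without counting any non-split extension
of line bundles, without symmetric functions, and without the Poincar\'e-Birkhoff-Witt theorem.
The relations come from one count of maps between sheaves of rank one, and the isomorphism
comes from an action of the whole of $\U$ on the Hall subalgebra.
\end{abstract}
\begingroup\small
\begin{center}\bfseries R\'esum\'e\end{center}
\begin{quotation}
Un th\'eor\`eme de Kapranov identifie une sous-alg\`ebre de l'alg\`ebre de Hall de la droite
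projective sur un corps fini \`a une partie positive de $\U$. Nous le prouvons sans d\'enombrer
d'extensions non scind\'ees de fibr\'es en droites, sans fonctions sym\'etriques et sans le
th\'eor\`eme de Poincar\'e-Birkhoff-Witt. Les relations proviennent d'un d\'ecompte de morphismes
entre faisceaux de rang un, et l'isomorphisme d'une action de $\U$ sur cette sous-alg\`ebre.
\end{quotation}
\endgroup

\section*{Introduction}
The product in a Hall algebra records how the objects of an abelian category are built from
subobjects and quotients. Ringel~\cite{Ringel} found that for a Dynkin quiver this construction
produces the positive part of a quantum group. Kapranov~\cite{Kapranov} applied it to coherent
sheaves on a curve over $\Fq$. For the projective line he showed, by means of automorphic forms,
that the vector bundles and certain sums of torsion sheaves generate an algebra $B$ isomorphic to
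a subalgebra $V^+$ of the quantum affine algebra $\U$.

Baumann and Kassel~\cite{BK} gave a direct proof, which has three substantial ingredients. They
classify the extensions between line bundles and count them through pairs of coprime polynomials.
They handle torsion sheaves point by point, using the classical Hall algebra~\cite{Macdonald} and
the zeta function of the line. Finally, they obtain a basis of $V^+$ from Beck's
Poincar\'e-Birkhoff-Witt theorem~\cite{Beck}. The account in Schiffmann's lectures (Lecture~4
of~\cite{Schiffmann}) also uses the count of coprime polynomials and the classical Hall algebra.
Burban and Schiffmann~\cite{BS} relate the theorem to the Kronecker quiver, through Drinfeld
doubles and a derived equivalence.

The purpose of this note is to remove all three ingredients. The relation between torsion sheaves
and line bundles follows from a count of injective maps. The quadratic relations between line
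bundles then need no further geometry: they are commutators of torsion elements with the relation
between $\cO(n)$ and $\cO(n+1)$, where every extension splits. Lastly, linear independence is not
proved separately in $\U$. We let $\U$ act on $B$, and read off independence from the fact that
non-isomorphic sheaves are distinct basis vectors. The only results assumed are the associativity
of the Hall product and the standard facts (S1)--(S4) below.

The devices we use have precedents. The reduction of Drinfeld's relations to those with adjacent
indices is in Section~9 of Damiani's paper~\cite{Damiani}, and Levendorskii~\cite{Lev} argued
similarly for Yangians. Multiplying by the sum of all sheaves of a given class by counting maps is
a familiar technique (see~\cite{Schiffmann}). Our action is a Verma-type construction, and the
commutator computation behind it is the one that underlies triangular decompositions; see
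Chapter~4 of~\cite{Jantzen} and, for loop presentations, Section~3 of Hernandez's
paper~\cite{Hernandez}. What we contribute is the combination of these devices inside the Hall
algebra. None of the results just mentioned is used in the proofs.

Section~\ref{se:Hall} contains the geometry. In Section~\ref{se:B} we deduce the structure of $B$
by formal manipulations. In Section~\ref{se:U} we define $\U$, construct its action on $B$, and
prove Kapranov's result (Theorem~\ref{th:main}).

\section{Coherent sheaves and their Hall algebra}\label{se:Hall}
\subsection{Notation and standard facts}\label{ss:notation}
Throughout, $R$ is a field of characteristic $0$ containing an element $v$ with $v^2=q$. For
$r\in\Z\setminus\{0\}$, the scalars $[r]=(v^r-v^{-r})/(v-v^{-1})$ and $c_r=[2r]/r$ are non-zero.

A sheaf means a coherent sheaf on $\Pone$ over $\Fq$. We use the following facts
(see~\cite{Hartshorne}, and~\cite{HM} for Grothendieck's splitting theorem over any field).
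\begin{description}
\item[(S1)] Every sheaf is isomorphic to $\cO(n_1)\oplus\cdots\oplus\cO(n_\ell)\oplus\cT$, with
$n_1\le\cdots\le n_\ell$ and $\cT$ a torsion sheaf. The $n_i$ and the class of $\cT$ are unique.
\item[(S2)] $\Hom(\cO(m),\cO(n))$ has dimension $\max(0,n-m+1)$, and its non-zero elements are
injective. If $m\le n+1$, then $\Ext^1(\cO(m),\cO(n))=0$.
\item[(S3)] If $\cE$ is a vector bundle and $\cT$ is torsion, then
$\Hom(\cT,\cE)=\Ext^1(\cE,\cT)=0$ and $\dim\Hom(\cO(n),\cT)=\deg\cT$.
\item[(S4)] A torsion sheaf is the direct sum of its stalks. These are finite modules over discrete
valuation rings, and their dimensions over $\Fq$ add up to the degree. There are closed points of
every degree $d\ge1$.
\end{description}

The \textit{Hall algebra} $H$, with Ringel's twist, is the $R$-vector space with basis the
isomorphism classes of sheaves, equipped with the associative product
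\[
[\cF]*[\cG]=v^{\langle\cF,\cG\rangle}\sum_{[\mathcal M]}
\#\{\cG'\subseteq\mathcal M\mid\cG'\simeq\cG,\ \mathcal M/\cG'\simeq\cF\}\;[\mathcal M],
\]
where $\langle\cF,\cG\rangle=\rk\cF\,\rk\cG+\rk\cF\,\deg\cG-\deg\cF\,\rk\cG$ is the Euler form. It
is graded by the rank. We put
\[
X_n=[\cO(n)]\quad(n\in\Z),\qquad
\widehat h_r=\sum_{\cT\text{ torsion},\ \deg\cT=r}[\cT]\quad(r\ge0).
\]
Let $B_1$ be the span of the classes of vector bundles, which is a subalgebra because an extension
of vector bundles is a vector bundle. Let $B_0$ be the subalgebra generated by the $\widehat h_r$,
and $B$ the subalgebra generated by $B_0$ and $B_1$.

\begin{remark}
Our $B$ is the algebra $B_{(R)}$ of~\cite{BK}. There the subalgebra is first formed over
$\Z[v,v^{-1}]/(v^2-q)$ and then tensored with $R$. The outcome is the same because $R$ is flat over
that ring, being a module over its semisimple localization $\mathbf Q[v]/(v^2-q)$. Also, $\sum\widehat h_rs^r$ is defined there as a product over
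closed points. This agrees with our definition, since $[\cT]*[\cT']=[\cT\oplus\cT']$ for torsion
sheaves with disjoint supports.
\end{remark}

\subsection{Some Hall products}
\begin{lemma}\label{le:products}
\begin{enumerate}
\item\label{it:ordered} If $n_1\le\cdots\le n_\ell$ and $\cT$ is torsion, then
$X_{n_1}*\cdots*X_{n_\ell}*[\cT]$ is a non-zero multiple of
$[\cO(n_1)\oplus\cdots\oplus\cO(n_\ell)\oplus\cT]$.
\item\label{it:adjacent} $X_{n+1}*X_n=v^2\,X_n*X_{n+1}$.
\item\label{it:Hecke} $\widehat h_r*X_n=\sum_{j=0}^r\,[j+1]\;X_{n+j}*\widehat h_{r-j}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Ext^1(\cF,\cG)=0$, then $[\cF]*[\cG]=v^{\langle\cF,\cG\rangle}N\,[\cF\oplus\cG]$ for an integer
$N\ge1$, and $N=1$ if moreover $\Hom(\cG,\cF)=0$. With (S2) and (S3), this gives~\ref{it:ordered}.

Let $\cE=\cO(n)\oplus\cO(n+1)$. The same observation gives $X_n*X_{n+1}=v^2[\cE]$ and
$X_{n+1}*X_n=N[\cE]$. A copy of $\cO(n)$ in $\cE$ either lies in the summand $\cO(n+1)$, and then
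the quotient has torsion, or is the graph of a map $\cO(n)\to\cO(n+1)$, and then the quotient is
$\cO(n+1)$. So $N=q^2=v^4$, which proves~\ref{it:adjacent}.

Both sides of~\ref{it:Hecke} are combinations of sheaves $\cF=\cO(n+j)\oplus\cT$ with $\cT$ torsion of
degree $r-j$ and $j\ge0$. The quotient of such an $\cF$ by any copy of $\cO(n)$ is torsion of
degree $r$. Hence the coefficient of $[\cF]$ on the left is $v^{-r}$ times the number of these
copies. A map $\cO(n)\to\cF$ is injective exactly when its first component is non-zero, so the
coefficient is
\[
v^{-r}\,\frac{(q^{j+1}-1)\,q^{r-j}}{q-1}=v^{r-j}\,[j+1].
\]
The coefficient on the right is the same, because $X_{n+j}*[\cT]=v^{r-j}[\cF]$.
\end{proof}

\subsection{The subalgebra $B_0$}
\begin{lemma}\label{le:torsion}
The elements $\widehat h_r$, $r\ge1$, commute and are algebraically independent.
\end{lemma}
\begin{proof}
The Euler form vanishes on torsion sheaves. So if $\cT$ has degree $a+b$, its coefficient in
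$\widehat h_a*\widehat h_b$ is the number of its subsheaves of degree $b$. Each stalk of $\cT$ is a
direct sum of cyclic modules, and is therefore isomorphic to its $\Fq$-linear dual. Passing to
orthogonals exchanges the subsheaves of degree $b$ with those of degree $a$. Thus
$\widehat h_a*\widehat h_b=\widehat h_b*\widehat h_a$.

For each $d\ge1$ choose a simple sheaf $\cS_d$ of degree $d$, using (S4). For partitions $\lambda$
and $\mu$, put $\widehat h_\lambda=\widehat h_{\lambda_1}*\widehat h_{\lambda_2}*\cdots$ and
$\cS_\mu=\bigoplus_i\cS_{\mu_i}$. The coefficient of $[\cS_\mu]$ in $\widehat h_\lambda$ counts the
filtrations of $\cS_\mu$ whose quotients have degrees $\lambda_1,\lambda_2,\ldots$ It is positive
if $\lambda=\mu$. Since such a filtration shares out the composition factors $\cS_{\mu_i}$ among
its quotients, the coefficient is zero unless $\lambda=\mu$ or $\lambda$ has fewer parts
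than~$\mu$. By this triangularity the $\widehat h_\lambda$ are linearly independent.
\end{proof}

We define elements $T_r\in B_0$ by
\begin{equation}\label{eq:T}
\widehat H(s)=\sum_{r\ge0}\widehat h_rs^r=\exp\Bigl(\sum_{r\ge1}\frac{T_r}{[r]}\,s^r\Bigr).
\end{equation}
As $T_r-[r]\,\widehat h_r$ is a polynomial in $\widehat h_1,\ldots,\widehat h_{r-1}$, the algebra
$B_0$ is also the polynomial algebra on $T_1,T_2,\ldots$

\section{The structure of $B$}\label{se:B}
\subsection{Formal preliminaries}
For two families $y=(y_n)_{n\in\Z}$ and $x=(x_n)_{n\in\Z}$ in an $R$-algebra, we set
\[
\rho^\pm_{m,n}(y,x)=y_{m+1}x_n-v^{\pm2}x_ny_{m+1}-v^{\pm2}y_mx_{n+1}+x_{n+1}y_m,
\]
and we write $\rho^\pm(y,x)=0$ if this vanishes for all $m,n$. The expression
$\rho^\pm_{m,n}(x,x)$ is symmetric in $m$ and $n$, and
$\rho^+_{n,n}(x,x)=2(x_{n+1}x_n-v^2x_nx_{n+1})$.

Let $D$ be a derivation, possibly with values in a bimodule, and let $y_n=D(x_n)$. Expanding by the
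Leibniz rule, and separating the terms where $D$ falls on $x_m,x_{m+1}$ from those where it falls
on $x_n,x_{n+1}$, we get
\begin{equation}\label{eq:Leibniz}
D\bigl(\rho^\pm_{m,n}(x,x)\bigr)=\rho^\pm_{m,n}(y,x)+\rho^\pm_{n,m}(y,x).
\end{equation}
We shall use this identity three times.

\begin{lemma}\label{le:span}
If $\rho^+(x,x)=0$, then the algebra generated by the $x_n$ is spanned by the \emph{ordered
monomials} $x_{n_1}\cdots x_{n_\ell}$, where $n_1\le\cdots\le n_\ell$.
\end{lemma}
\begin{proof}
We have $x_{n+1}x_n=v^2x_nx_{n+1}$ and, for $m\ge n+2$,
\[
x_mx_n=v^2x_nx_m+v^2x_{m-1}x_{n+1}-x_{n+1}x_{m-1}.
\]
Apply these rules to two adjacent factors of a monomial that are out of order. Each resulting
monomial either has a smaller value of $\sum n_i^2$, or has the same value and fewer inversions.
The lemma follows by induction.
\end{proof}

\begin{lemma}\label{le:exp}
Let $a(s)=\sum_{r\ge1}a_rs^r$ and $x(t)=\sum_{n\in\Z}x_nt^n$ have coefficients in an $R$-algebra, and
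let $\gamma(s)=\sum_{r\ge1}\gamma_rs^r\in R[[s]]$. Then $[a_r,x_n]=\gamma_rx_{n+r}$ for all $r,n$ if
and only if
\[
e^{a(s)}\,x(t)=e^{\gamma(s/t)}\,x(t)\,e^{a(s)}.
\]
\end{lemma}
\begin{proof}
The operator $\ad a(s)$ is linear over $R[t,t^{-1}][[s]]$, and its exponential is conjugation by
$e^{a(s)}$. The first condition says that $\ad a(s)$ multiplies $x(t)$ by $\gamma(s/t)$, and the
second that its exponential multiplies $x(t)$ by $e^{\gamma(s/t)}$. One passes from either to the
other with the series $\exp$ and $\log$, which converge $s$-adically.
\end{proof}

\subsection{Relations and a basis}
\begin{proposition}\label{pr:B}
\begin{enumerate}
\item\label{it:relations} We have $[T_r,X_n]=c_rX_{n+r}$ for $r\ge1$ and $n\in\Z$, and
$\rho^+(X,X)=0$.
\item\label{it:basis} The ordered monomials in the $X_n$ form a basis of $B_1$, and the
multiplication $B_1\otimes B_0\to B$ is bijective.
\item\label{it:presentation} The algebra $B_1$ is presented by the generators $X_n$ and the
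relations $\rho^+(X,X)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{le:products}~\ref{it:Hecke} says that
$\widehat H(s)*X(t)=g(s/t)\,X(t)*\widehat H(s)$, where
\[
g(u)=\sum_{j\ge0}[j+1]\,u^j=\frac1{(1-vu)(1-v^{-1}u)}
=\exp\Bigl(\sum_{r\ge1}\frac{v^r+v^{-r}}r\,u^r\Bigr).
\]
Since $[r](v^r+v^{-r})=[2r]$, Lemma~\ref{le:exp} gives $[T_r,X_n]=c_rX_{n+r}$. Next,
$\rho^+_{n,n}(X,X)=0$ by Lemma~\ref{le:products}~\ref{it:adjacent}. Applying $D=\ad T_r$ and
using~\eqref{eq:Leibniz}, we obtain
\[
2c_r\,\rho^+_{n+r,n}(X,X)=0\qquad(r\ge1).
\]
By symmetry in the two indices, $\rho^+(X,X)=0$. This proves~\ref{it:relations}.

By (S1) and Lemma~\ref{le:products}~\ref{it:ordered}, the ordered monomials form a basis of $B_1$ and
the multiplication $B_1\otimes B_0\to H$ is injective. By~\ref{it:relations}, its image is stable
under left multiplication by the $X_n$ and the $T_r$, so it equals $B$. This
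proves~\ref{it:basis}.

The algebra presented as in~\ref{it:presentation} maps to $B_1$ by~\ref{it:relations}. This map sends
the spanning family of Lemma~\ref{le:span} to a basis, so it is an isomorphism.
\end{proof}

\section{The isomorphism with a positive part of $\U$}\label{se:U}
\subsection{Definition of $\U$ and statement of the theorem}
In Drinfeld's presentation~\cite{Drinfeld}, the $R$-algebra $\U$ has generators $K^{\pm1}$,
$C^{\pm1/2}$, $h_r$ ($r\in\Z\setminus\{0\}$) and $x_n^\pm$ ($n\in\Z$). The elements $K$ and $C^{1/2}$
have inverses $K^{-1}$ and $C^{-1/2}$, the element $C^{1/2}$ is central, and
\begin{gather*}
[K,h_r]=0,\qquad Kx_n^\pm=v^{\pm2}x_n^\pm K,\qquad
[h_r,h_{r'}]=\delta_{r,-r'}\,c_r\,\frac{C^r-C^{-r}}{v-v^{-1}},\\
[h_r,x_n^\pm]=\pm c_r\,C^{\mp|r|/2}x_{n+r}^\pm,\qquad\rho^\pm(x^\pm,x^\pm)=0,\\
[x_m^+,x_n^-]=\frac{C^{(m-n)/2}\psi^+_{m+n}-C^{(n-m)/2}\psi^-_{m+n}}{v-v^{-1}}.
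\end{gather*}
Here the $\psi_n^\pm$ are given by\footnote{The factor $K^{\pm1}$ is misprinted as $K$ in the 1999
preprint of~\cite{BK}.}
\begin{equation}\label{eq:psi}
\psi^\pm(s)=\sum_{n\in\Z}\psi_n^\pm s^n
=K^{\pm1}\exp\Bigl(\pm(v-v^{-1})\sum_{r\ge1}h_{\pm r}s^{\pm r}\Bigr).
\end{equation}
We denote by $V^+$ the subalgebra generated by the $x_n^+$ ($n\in\Z$) and the $h_rC^{r/2}$
($r\ge1$).

\begin{theorem}\label{th:main}{\upshape(\cite{Kapranov}, Theorem~5.2.1; \cite{BK}, Section~4)}
There is an isomorphism of $R$-algebras $\Phi:V^+\to B$ with $\Phi(x_n^+)=[\cO(n)]$ and
$\Phi(h_rC^{r/2})=T_r$.
\end{theorem}

\subsection{An action of $\U$ on $B$}
The first lemma is the usual translation of the relations for the $h_r$ into relations for the
$\psi_n^\pm$.

\begin{lemma}\label{le:psi}
Let $K^{\pm1}$ and $h_r$ ($r\ne0$) be commuting elements of an $R$-algebra. Define $\psi_n^\pm$
by~\eqref{eq:psi} and put $\varphi_n=(\psi_n^+-\psi_n^-)/(v-v^{-1})$. Let $\epsilon$ be a sign, and let
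$x$ be a family such that $Kx_n=v^{2\epsilon}x_nK$ and $[h_r,x_n]=\epsilon c_rx_{n+r}$ for all $r,n$.
Then $\rho^\epsilon_{m+k,n}(\varphi,x)=0$ for all $k,m,n\in\Z$.
\end{lemma}
\begin{proof}
Put $w=v^{2\epsilon}$ and $u=s/t$, so that $(v-v^{-1})\,\epsilon c_{\pm r}=(w^r-w^{-r})/r$ for $r\ge1$.
We apply Lemma~\ref{le:exp}, with $s,t,x_n$ replaced by $s^{-1},t^{-1},x_{-n}$ in the case of
$\psi^-$. This gives
\[
\psi^+(s)\,x(t)=w\,\frac{1-w^{-1}u}{1-wu}\,x(t)\,\psi^+(s),\qquad
\psi^-(s)\,x(t)=w^{-1}\,\frac{1-wu^{-1}}{1-w^{-1}u^{-1}}\,x(t)\,\psi^-(s),
\]
with expansions in $u$ and in $u^{-1}$ respectively. Both scalar factors are expansions of
$(w-u)/(1-wu)$. Therefore
\[
(1-wu)\,\psi^\pm(s)\,x(t)=(w-u)\,x(t)\,\psi^\pm(s).
\]
The coefficient of $s^{m+k+1}t^n$ in this identity is $\rho^\epsilon_{m+k,n}(\psi^\pm,x)=0$.
\end{proof}

Until the end of this subsection, $x_n^+\in\End_R(B)$ denotes left multiplication by $X_n$. The
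next lemma serves both to construct operators on $B$ and to check relations between them.

\begin{lemma}\label{le:operators}
\begin{enumerate}
\item\label{it:unique} An operator on $B$ that vanishes on $B_0$ and commutes with all the $x_n^+$
is zero.
\item\label{it:exists} Let $y$ be a family in $\End_R(B)$ with $\rho^+(y,x^+)=0$. There is an
operator $Z$ on $B$ that vanishes on $B_0$ and satisfies $[Z,x_n^+]=y_n$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion~\ref{it:unique} holds because $B=B_1*B_0$ and the $X_n$ generate $B_1$.

Through left multiplication, $\End_R(B)$ is a bimodule over $B_1$, hence over the free algebra on
symbols $X_n$. Let $D$ be the derivation from this free algebra to $\End_R(B)$ with $D(X_n)=y_n$.
By~\eqref{eq:Leibniz} it kills the elements $\rho^+_{m,n}(X,X)$, so it factors through $B_1$ by
Proposition~\ref{pr:B}~\ref{it:presentation}. By Proposition~\ref{pr:B}~\ref{it:basis}, we may
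define
\[
Z(a*b)=D(a)(b)\qquad(a\in B_1,\ b\in B_0).
\]
Then $Z$ vanishes on $B_0$ because $D(1)=0$, and the Leibniz rule gives
$Z(X_n*a*b)=y_n(a*b)+X_n*Z(a*b)$.
\end{proof}

\begin{proposition}\label{pr:action}
There is an action of $\U$ on $B$ in which $C^{1/2}$ is the identity, and $x_n^+$ and $h_r$ ($r\ge1$)
are the left multiplications by $X_n$ and $T_r$.
\end{proposition}
\begin{proof}
Let $K$ act by $v^{2\ell}$ on the component of rank $\ell$. Then $Kx_n^+=v^2x_n^+K$, and
$\rho^+(x^+,x^+)=0$ by Proposition~\ref{pr:B}.

For $r\le-1$, Lemma~\ref{le:operators}~\ref{it:exists} with $y_n=c_rx^+_{n+r}$ provides an operator
$h_r$ that vanishes on $B_0$ and satisfies
\[
[h_r,x_n^+]=c_r\,x^+_{n+r}.
\]
By Proposition~\ref{pr:B}, this relation holds for $r\ge1$ as well. Induction on the rank shows that
every $h_r$ preserves the rank, so it commutes with $K$. The operator $[h_r,h_{r'}]$ vanishes on the
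commutative algebra $B_0$, and it commutes with $x_n^+$ by the Jacobi identity. It is zero by
Lemma~\ref{le:operators}~\ref{it:unique}.

We can now form the operators $\varphi_n$ of Lemma~\ref{le:psi}. That lemma allows us to apply
Lemma~\ref{le:operators}~\ref{it:exists} to $y_n=-\varphi_{n+k}$. We obtain, for each $k\in\Z$, an
operator $x_k^-$ that vanishes on $B_0$ and satisfies
\[
[x_n^+,x_k^-]=\varphi_{n+k}.
\]
By induction it lowers the rank by one, so $Kx_k^-=v^{-2}x_k^-K$.

It remains to show that the operators $[h_r,x_k^-]+c_rx^-_{k+r}$ and $\rho^-_{m,n}(x^-,x^-)$ are zero.
Both vanish on $B_0$, so it is enough to check that they commute with the $x^+_n$. For the first
one, the Jacobi identity gives
\[
\bigl[x_n^+,\,[h_r,x_k^-]+c_rx^-_{k+r}\bigr]
=-c_r\varphi_{n+r+k}+[h_r,\varphi_{n+k}]+c_r\varphi_{n+k+r}=0.
\]
Hence $[h_r,x_k^-]=-c_rx^-_{k+r}$, and Lemma~\ref{le:psi} applies to the family $x^-$ with
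$\epsilon=-$. Using~\eqref{eq:Leibniz} with $D=\ad x_k^+$, we conclude that
\[
\bigl[x_k^+,\,\rho^-_{m,n}(x^-,x^-)\bigr]
=\rho^-_{m+k,n}(\varphi,x^-)+\rho^-_{n+k,m}(\varphi,x^-)=0.
\]
All the defining relations of $\U$ now hold, with $C^{1/2}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
In the action of Proposition~\ref{pr:action}, the generators of $V^+$ are left multiplications by
elements of $B$. So $\Phi(z)=z\cdot1$ is an algebra homomorphism $V^+\to B$, and it takes the
required values on the generators.

In $\U$, the elements $h_rC^{r/2}$ ($r\ge1$) commute with one another, and
$[h_rC^{r/2},x_n^+]=c_rx^+_{n+r}$. Together with Lemma~\ref{le:span}, this shows that $V^+$ is
spanned by the products
\[
x^+_{n_1}\cdots x^+_{n_\ell}\,\prod_{r\ge1}(h_rC^{r/2})^{d_r}\qquad(n_1\le\cdots\le n_\ell).
\]
Their images $X_{n_1}*\cdots*X_{n_\ell}*\prod_rT_r^{d_r}$ form a basis of $B$, by
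Lemma~\ref{le:torsion} and Proposition~\ref{pr:B}~\ref{it:basis}. A linear map that sends a spanning
family to a basis is bijective.
\end{proof}

\subsection{Concluding remarks}
The basis of $V^+$ displayed above comes out of the proof, whereas in~\cite{BK} such a basis is an
input. The same is true of the numbers of non-split extensions between line bundles, which can be
recovered by straightening $X_m*X_n$. For instance, $\rho^+_{n+1,n}(X,X)=0$ reads
\[
X_{n+2}*X_n=q\,X_n*X_{n+2}+(q-1)\,X_{n+1}*X_{n+1}.
\]
It shows that $\cO(n+1)^{\oplus2}$ has $q(q^2-1)$ subsheaves $\cO(n)$ with quotient $\cO(n+2)$.

Baumann and Kassel also describe the isomorphism on three families of imaginary root vectors
from~\cite{BCP}. Let us check that $\Phi$ has the same description. The generating series of these
families are
\[
\widetilde P(s)=\exp\Bigl(\sum_{r\ge1}\frac{h_rC^{r/2}}{[r]}s^r\Bigr),\qquad
\widetilde P(s)^{-1},\qquad\widetilde P(sv)/\widetilde P(s/v).
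\]
The claim is that they correspond to $\widehat H$, $\prod_p\widehat E_p$ and $\prod_p\widehat Q_p$.
Here $p$ runs over the closed points, and
\[
\widehat E_p(s)=\sum_{r\ge0}(-1)^rq_p^{r(r-1)/2}\,[\cO_{[p]}^{\oplus r}]\,s^{rd},\qquad
\widehat Q_p(s)=1+\sum_{r\ge1}(q_p^r-q_p^{r-1})\,[\cO_{r[p]}]\,(s/v)^{rd},
\]
where $d=\deg p$, $q_p=q^d$, and $\cO_{r[p]}$ is the cyclic sheaf of length $r$ at $p$.

We have $\Phi(\widetilde P)=\widehat H$ by~\eqref{eq:T}. Write $\widehat H=\prod_p\widehat H_p$,
where $\widehat H_p$ is the part supported at $p$. Factors at distinct points commute, so it suffices
to prove that
\[
\widehat H_p(s)*\widehat E_p(s)=1\qquad\text{and}\qquad
\widehat H_p(s/v)*\widehat Q_p(s)=\widehat H_p(sv).
\]
Let $\cT\ne0$ be supported at $p$, with socle of length $e\ge1$. The coefficient of
$[\cT]\,s^{\deg\cT}$ in the first product is $\sum_r(-1)^rq_p^{r(r-1)/2}\binom er_{q_p}$, which is
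zero by the $q$-binomial theorem. For the second product, note that $q_p^r-q_p^{r-1}$ is the number
of generators of a cyclic module of length $r$, and that each element of the stalk generates exactly
one cyclic submodule. The coefficient is therefore $v^{-\deg\cT}q^{\deg\cT}=v^{\deg\cT}$, as required.
A similar count for the Kronecker quiver appears in Section~3 of~\cite{McGerty}.

\end{document}
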